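\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,graphicx}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Moment Inequalities for Dilated Integer Sequences and the Sharp Rate of Equidistribution over Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Weyl's theorem, the sequence $(n_kx)$ is equidistributed in the $d$-dimensional torus for almost every $x$ whenever the integers $n_k$ are distinct. This paper determines the optimal rate in that theorem for convex test sets in every dimension $d\ge3$. We prove that the isotropic discrepancy $J_N$ satisfies $\PP(J_N>\delta)\lesssim 1/(N\delta^d)$, uniformly over all sequences, and that $n_k=k$ attains this bound. As a consequence, a nonincreasing sequence $(\delta_N)$ is an almost everywhere rate for every $(n_k)$ if and only if $\sum_N N^{-2}\delta_N^{-d}<\infty$. The optimal exponent is therefore $1/d$, whereas the existing methods for general sequences give $1/(d+1)$. In the plane we raise the exponent from $1/3$ to $4/9$; whether it is $1/2$ remains open. The proofs combine a chaining decomposition of convex sets with a fourth moment estimate derived from the Szemer\'edi--Trotter theorem.
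\end{abstract}

\noindent\emph{MSC2020 Subject Classifications:} 11K38, 11K06, 60E15.\\
\emph{Keywords and phrases:} Isotropic discrepancy, metric number theory, maximal inequality, heavy tails, non-Donsker class.

\tableofcontents

\section{Introduction}

Weyl \cite{Wey16} proved that, for any sequence $(n_k)$ of distinct integers, the points $n_kx$ are equidistributed modulo one for almost every $x$. The speed of this convergence is a basic question of metric number theory. For intervals, Erd\H{o}s and Koksma \cite{EK49} and Cassels \cite{Cas50} obtained the rate $N^{-1/2}$ up to logarithms, and Baker \cite{Bak81} improved the logarithm for increasing sequences. The same exponent holds for axis-parallel boxes in any dimension; see \cite{DT97}. For these test sets, then, an arbitrary dilated sequence does essentially as well as independent random points.

Convex test sets behave differently. For $d\ge2$ and $x\in\TT^d=\RR^d/\ZZ^d$, the \emph{isotropic discrepancy} of the first $N$ points is
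\[
J_N=J_N(x)=\sup_{C\subseteq[0,1)^d\text{ convex}}\Bigl|\frac1N\#\{k\le N:\{n_kx\}\in C\}-\vol(C)\Bigr|,
\]
where fractional parts are taken coordinatewise. For independent uniform points and $d\ge3$, its order is $N^{-2/(d+1)}$ up to logarithms \cite{Stu77}, and no point set has a smaller order \cite{Sch75}. For the Kronecker sequence $n_k=k$, the exponent drops to $1/d$ \cite{Lar88,CGT11}. For an arbitrary sequence, the available inequalities give only $1/(d+1)$. To our knowledge, the following question has not been answered in any dimension $d\ge2$:
\begin{center}
\it (Q1) At what rate does Weyl's theorem hold over convex sets, for all sequences of distinct integers?
\end{center}

Two difficulties meet here. The class of convex sets is large: it has infinite VC dimension and is not Donsker for $d\ge3$. At the same time, the sums $\sum_{k\le N}e^{2\pi in_ku}$ can be heavy-tailed. Their second moment is always $N$, but their fourth moment can be of order $N^3$. The Kronecker sequence shows one way in which a single large sum spoils equidistribution: it leaves an empty slab. With the freedom to choose the $n_k$, one might hope to produce many moderately large sums that reinforce each other along a curved boundary. This leads to a second question:
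\begin{center}
\it (Q2) Can any sequence of integers be substantially worse than an arithmetic progression?
\end{center}

\subsection{Our Main Contributions}

\begin{enumerate}
\item \textbf{Moment Inequalities for Dilated Sums.} Theorem~\ref{thm:decomp} bounds the discrepancy by two random quantities, one collecting interactions between parallel frequencies and the other those between non-parallel frequencies. Theorem~\ref{thm:moments} bounds their moments for every finite set of integers, using only its cardinality.

\item \textbf{Sharp Rates in Dimension $d\ge3$.} Theorem~\ref{thm:max} is a maximal inequality that the Kronecker sequence attains up to a constant. Theorem~\ref{thm:test} characterizes the almost everywhere rates by a series test. These results answer (Q1) and give a negative answer to (Q2). They require no growth, gap or monotonicity condition on $(n_k)$.

\item \textbf{An Improved Rate in the Plane.} Theorem~\ref{thm:plane} gives the exponent $4/9$ for $d=2$. We do not settle this case: the optimal exponent lies in $[4/9,1/2]$.
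\end{enumerate}

\begin{table}[ht]
\centering
\caption{Almost everywhere bounds for $J_N$. The first two rows are direct consequences of the cited inequalities; see Section~\ref{sec:earlier}.}
\resizebox{\linewidth}{!}{\begin{tabular}{c|c|c|c}
\hline
 & Sequences & Dimension & Bound\\ \hline
Transference from boxes \cite{NW75} & all & $d\ge2$ & $N^{-1/(2d)+\varepsilon}$\\
Erd\H{o}s--Tur\'an inequality \cite{CGT11} & all & $d\ge2$ & $N^{-1/(d+1)+\varepsilon}$\\
Kronecker sequences \cite{Lar88,CGT11} & $n_k=k$ & $d\ge2$ & $N^{-1/d}$ up to logarithms\\
Theorem~\ref{thm:test} (ours) & all & $d\ge3$ & $N^{-1/d}(\log N)^{1/d+\varepsilon}$, with an exact series test\\
Theorem~\ref{thm:plane} (ours) & all & $d=2$ & $N^{-4/9}(\log N)^{3/2}$\\ \hline
\end{tabular}}
\end{table}

\subsection{Organization}

Section~\ref{sec:overview} reviews earlier work and the techniques we build on. Section~\ref{sec:tools} states the decomposition and the moment inequalities. Sections~\ref{sec:high} and~\ref{sec:plane} apply them in dimensions $d\ge3$ and $d=2$, and Section~\ref{sec:conclusion} concludes. Complete proofs follow the references, in the supplement.

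\subsection{Notations and Terminologies}

We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on $d$. The point $x$ is uniform on $\TT^d$, and $\PP$ and $\EE$ refer to $x$. For suprema over convex sets they may be read as outer probability and outer expectation. We write $|\cdot|$ for the Euclidean norm or the cardinality, and $e(u)=e^{2\pi iu}$. An integer vector is \emph{primitive} if its coordinates have greatest common divisor one. A \emph{dyadic} number is an integer power of two.

For a finite set $A\subset\ZZ$ and a bounded, compactly supported, measurable $f$ on $\RR^d$, put
\[
S_A(u)=\sum_{n\in A}e(nu),\qquad
\Delta_A(f)=\sum_{n\in A}\sum_{m\in\ZZ^d}f(nx+m)-|A|\int_{\RR^d} f.
\]
Let $\Gamma(A)$ be the supremum of $|\Delta_A(\one_C)|$ over convex $C\subseteq[0,1)^d$. Then $NJ_N=\Gamma(\{n_1,\dots,n_N\})$. Moreover, $\Gamma(A)\le|A|$, and $\Gamma$ is subadditive over disjoint unions.

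\section{Overview of Main Results}\label{sec:overview}

\subsection{Metric Discrepancy over Convex Sets}\label{sec:earlier}

The classical way to bound $J_N$ is through the box discrepancy $D_N$, using $J_N\lesssim D_N^{1/d}$ \cite{NW75}. This gives the exponent $1/(2d)$. A better way uses Erd\H{o}s--Tur\'an inequalities for curved sets, such as that of Harman \cite{Har98} for balls and that of Colzani, Gigante and Travaglini \cite{CGT11} for general sets. The Fourier coefficients of a convex set have $\ell^2$ norm $O(\rho^{-1/2})$ on the shell $\rho\le|h|<2\rho$. With a frequency cutoff $R$, the Cauchy--Schwarz inequality then bounds $J_N$, in mean square, by a multiple of
\begin{equation}\label{eq:old}
R^{-1}+R^{(d-1)/2}N^{-1/2}.
\end{equation}
Optimizing $R$ gives $N^{-1/(d+1)}$.

For $n_k=k$ the exponential sums are geometric series, and more is known. Larcher \cite{Lar88} related $J_N$ to the Diophantine properties of $x$ and identified $N^{-1/d}$ as its natural order. Theorem~3 of \cite{CGT11} gives $N^{-1/d}(\log N)^{(d+1+\varepsilon)/d}$ almost everywhere, even for all sets of bounded Minkowski content. These are the closest earlier results, and they depend on the arithmetic progression. We show that the exponent does not.

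\begin{theorem}[Informal version of Theorems~\ref{thm:max} and~\ref{thm:test}]
For $d\ge3$, every sequence of distinct integers satisfies $\PP(J_N>tN^{-1/d})\lesssim t^{-d}$, and $J_N=O(N^{-1/d}(\log N)^{1/d+\varepsilon})$ almost everywhere. Neither the power of $t$ nor the exponents $1/d$ can be improved.
\end{theorem}

\subsection{Beyond the Second Moment}

To reach $N^{-1/d}$ one must save a factor $R^{1/2}$ in \eqref{eq:old}, although $S_A$ has no useful moment beyond the second. The saving comes from the dimension. If $h_1,h_2,h_3\in\ZZ^d$ are linearly independent, then $h_1\cdot x$, $h_2\cdot x$ and $h_3\cdot x$ are independent. Thus the heavy tails of $S_A$ affect a fourth moment of the field $h\mapsto S_A(h\cdot x)$ only through frequencies on a common line. We remove these terms and treat them separately.

Several ingredients are borrowed. Approximating a convex boundary to precision $R^{-1}$ by flat pieces of diameter $R^{-1/2}$ goes back to Dudley \cite{Dud74}. The matching frequency tubes are those of the second dyadic decomposition \cite{SSS91}. Fourth moments over such tubes appear in C\'ordoba's work \cite{Cor82}, and the separation of parallel from transverse interactions is standard in bilinear restriction theory \cite{TVV98}. We count singular matrices through their kernels, as in \cite{Kat93}, and apply the Szemer\'edi--Trotter theorem to a Cartesian product, as in \cite{Ele97}. Counting tuples with short affine relations also underlies Knudsen's analysis of linear hashing \cite{Knu16}. The passage to partial sums is the usual dyadic argument; compare \cite{Mor76}.

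\section{Moment Inequalities for Dilated Sums}\label{sec:tools}

\subsection{Decomposition into Parallel and Transverse Terms}

Fix a dyadic $L\ge2$ and put $R=L^2$. For each dyadic $r\in[1,R]$, let $w=\min(r,L)$, and fix a maximal $(w/r)$-separated subset $\Theta_r$ of the unit sphere. For $\theta\in\Theta_r$ define
\begin{equation}\label{eq:norm}
\|\xi\|_\theta^2=\frac{(\xi\cdot\theta)^2}{r^2}+\frac{|\xi-(\xi\cdot\theta)\theta|^2}{w^2},
\qquad m_\theta(\xi)=(1+\|\xi\|_\theta^2)^{-2d}.
\end{equation}
The weight $m_\theta$ is concentrated on a tube of length $r$ and width $w$. We suppress its dependence on $r$.

Let $\ell$ range over the lines through the origin that contain a nonzero integer point. A sum over $h\in\ell$ runs over the nonzero integer points of $\ell$. For a finite set $A\subset\ZZ$ and $z\in\TT^d$, put
\begin{align*}
F_{\theta,\ell}(z)&=\sum_{h\in\ell}m_\theta(h)S_A(h\cdot x)e(-h\cdot z),
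& B_\theta(z)&=\sum_{\ell\ne\ell'}F_{\theta,\ell}(z)F_{\theta,\ell'}(z),\\
Z_{\theta,\ell}&=\sum_{h\in\ell}m_\theta(h)|S_A(h\cdot x)|,
& D_\theta&=\sum_\ell Z_{\theta,\ell}^2.
\end{align*}
All these series converge absolutely. Pairing $h$ with $-h$ shows that $F_{\theta,\ell}$ and $B_\theta$ are real. Finally, let
\[
U_r=\frac1r\max_{\theta\in\Theta_r}D_\theta^{1/2},\qquad
V_r=\frac1{r^{3/4}}\Bigl(\sum_{\theta\in\Theta_r}\int_{\TT^d}B_\theta^2\Bigr)^{1/4},
\]
and set $U(A)=\sum_rU_r$ and $V(A)=\sum_rV_r$, with sums over dyadic $r\in[1,R]$.

\begin{theorem}[Decomposition]\label{thm:decomp}
For $d\ge2$, every finite $A\subset\ZZ$ and every $x\in\TT^d$,
\[
\Gamma(A)\lesssim |A|/R+U(A)+V(A).
\]
\end{theorem}

\subsection{Moment Bounds}

\begin{theorem}[Moments]\label{thm:moments}
Let $A$ be any set of $M$ integers. If $d\ge3$, then
\[
\EE\, U(A)^{5/2}\lesssim R^{d-5/2}\bigl(R^{d/4}M^{5/4}+M^{3/2}\bigr),\qquad
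\EE\, V(A)^4\lesssim R^{(3d-5)/2}M^2+R^{2d-2}M.
\]
If $d=2$, then
\[
\EE\, U(A)^2\lesssim M\log^3R,\qquad
\EE\, V(A)^4\lesssim R^{1/2}M^2\log^5R+R^2M.
\]
\end{theorem}

\begin{remark}[Interpretation of Theorem~\ref{thm:moments}]\label{rem:interp}
When $M$ is about $R^d$ and $d\ge3$, the bound for the parallel term $U$ is $R^{(d-2)/2}M^{1/2}$, which balances $M/R$. The bound for the transverse term $V$ is $R^{(3d-5)/8}M^{1/2}$. The inequality $(3d-5)/8\le(d-2)/2$ holds exactly when $d\ge3$. The exponent $5/2$ could be any number in $(2,3)$. An exponent above $2$ makes the bound superlinear in $M$, and one below $d$ makes the sum over scales geometric. These two properties prevent any logarithmic loss in Section~\ref{sec:high}.
\end{remark}

\subsection{Proof Sketch for Theorems~\ref{thm:decomp} and~\ref{thm:moments}}

\paragraph*{Step 1. Bracketing and Chaining.} A convex set is a signed sum of boundedly many epigraphs of Lipschitz convex functions. We bracket each epigraph, up to volume $1/R$, by smooth functions that are flat on cells of side $1/L$. Each bracket is a sum over $r$ of pieces supported on volume $1/r$ and adapted to the tubes \eqref{eq:norm}. H\"older's inequality then produces $U_r$ and $V_r$.

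\paragraph*{Step 2. Parallel Frequencies.} For fixed $\theta$, the variables $Z_{\theta,\ell}$ are nonnegative and pairwise independent. This suffices for a Rosenthal-type inequality.

\paragraph*{Step 3. Transverse Frequencies.} Each term of $\EE\int B_\theta^2$ involves frequencies of rank three or two. A term of rank three contributes exactly $M$, times its weight. A term of rank two counts the homothetic copies in $A$ of a four-point pattern. We bound these counts on average over the patterns by the Szemer\'edi--Trotter theorem.

\section{Sharp Rates in Dimension Three and Higher}\label{sec:high}

\subsection{A Maximal Inequality}

\begin{theorem}[Maximal inequality]\label{thm:max}
Let $d\ge3$. For all distinct integers $n_1,\dots,n_N$ and all $\delta>0$,
\[
\PP\Bigl(\max_{1\le M\le N}MJ_M>N\delta\Bigr)\lesssim\frac1{N\delta^d}.
\]
\end{theorem}

The next result shows that this cannot be improved. It rests on the classical observation that a lattice-like point set misses a slab; see \cite{Lar88,PS20}.

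\begin{proposition}[Kronecker sequences]\label{prop:lower}
Let $d\ge2$ and $n_k=k$. For all $N\ge1$ and $0<\delta\le1/(4d)$,
\[
\PP(J_N>\delta)\gtrsim\min\Bigl(1,\frac1{N\delta^d}\Bigr).
\]
\end{proposition}

\begin{corollary}[Expected discrepancy]\label{cor:mean}
For $d\ge3$, the supremum of $\EE J_N$ over all choices of distinct integers $n_1,\dots,n_N$ is bounded above and below by constant multiples of $N^{-1/d}$.
\end{corollary}

\subsection{The Exact Almost Everywhere Rate}

\begin{theorem}[Series test]\label{thm:test}
Let $d\ge3$, and let $(\delta_N)$ be positive and nonincreasing.
\begin{enumerate}
\item If $\sum_NN^{-2}\delta_N^{-d}<\infty$, then for every sequence of distinct integers, $J_N=o(\delta_N)$ for almost every $x$.
\item If $\sum_NN^{-2}\delta_N^{-d}=\infty$, then for $n_k=k$ we have $\limsup_NJ_N/\delta_N=\infty$ for almost every $x$. This part also holds for $d=2$.
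\end{enumerate}
\end{theorem}

For example, $J_N=o\bigl(N^{-1/d}(\log N)^{1/d}(\log\log N)^{1/d+\varepsilon}\bigr)$ almost everywhere for every sequence and every $\varepsilon>0$, and this is false for $\varepsilon=0$. The bound applies in particular to the primes and to the values of a nonconstant integer polynomial. By integrating over level sets, it also bounds the error of the quadrature rule $N^{-1}\sum_{k\le N}f(\{n_kx\})$, simultaneously for all quasi-concave $f:[0,1)^d\to[0,1]$.

\section{An Improved Rate in the Plane}\label{sec:plane}

For $d=2$, the transverse term dominates, and balancing $R^{1/8}N^{1/2}$ against $N/R$ gives $R=N^{4/9}$.

\begin{theorem}[Planar convex sets]\label{thm:plane}
Let $d=2$. For every sequence of distinct integers and almost every $x$,
\[
J_N=O\bigl(N^{-4/9}(\log N)^{3/2}\bigr).
\]
\end{theorem}

\begin{remark}[Comparison with the second moment bound]
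The bound \eqref{eq:old} gives the exponent $1/3$, and Theorem~\ref{thm:test}(2) shows that no exponent above $1/2$ holds for all sequences. In the plane any three frequencies are linearly dependent, so the whole improvement comes from the incidence bound in Lemma~\ref{lem:patterns}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

In dimension at least three, the worst-case isotropic discrepancy of dilated integer sequences is now known up to constants in distribution, and up to an exact series test almost everywhere. In both senses the arithmetic progression is extremal. The remaining problem is to decide whether the planar exponent equals $1/2$.

\begin{thebibliography}{CGT11}\small
\bibitem[Bak81]{Bak81} R. C. Baker. Metric number theory and the large sieve. \emph{J. London Math. Soc.} (2) 24, 1981.
\bibitem[Cas50]{Cas50} J. W. S. Cassels. Some metrical theorems in Diophantine approximation III. \emph{Proc. Cambridge Philos. Soc.} 46, 1950.
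\bibitem[CGT11]{CGT11} L. Colzani, G. Gigante and G. Travaglini. Trigonometric approximation and a general form of the Erd\H{o}s Tur\'an inequality. \emph{Trans. Amer. Math. Soc.} 363, 2011. Numbering as in arXiv:1001.0948.
\bibitem[C\'or82]{Cor82} A. C\'ordoba. Geometric Fourier analysis. \emph{Ann. Inst. Fourier} 32, 1982.
\bibitem[DT97]{DT97} M. Drmota and R. F. Tichy. \emph{Sequences, Discrepancies and Applications}. Lecture Notes in Math. 1651, Springer, 1997.
\bibitem[Dud74]{Dud74} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10, 1974.
\bibitem[Ele97]{Ele97} G. Elekes. On the number of sums and products. \emph{Acta Arith.} 81, 1997.
\bibitem[EK49]{EK49} P. Erd\H{o}s and J. F. Koksma. On the uniform distribution modulo 1 of sequences $(f(n,\theta))$. \emph{Indag. Math.} 11, 1949.
\bibitem[ER59]{ER59} P. Erd\H{o}s and A. R\'enyi. On Cantor's series with convergent $\sum1/q_n$. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 2, 1959.
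\bibitem[Har98]{Har98} G. Harman. On the Erd\H{o}s--Tur\'an inequality for balls. \emph{Acta Arith.} 85, 1998.
\bibitem[Kat93]{Kat93} Y. R. Katznelson. Singular matrices and a uniform bound for congruence groups of $SL_n(\ZZ)$. \emph{Duke Math. J.} 69, 1993.
\bibitem[Knu16]{Knu16} M. B. T. Knudsen. Linear hashing is awesome. \emph{Proc. 57th IEEE FOCS}, 2016.
\bibitem[Lar88]{Lar88} G. Larcher. On the distribution of $s$-dimensional Kronecker-sequences. \emph{Acta Arith.} 51, 1988.
\bibitem[M\'or76]{Mor76} F. M\'oricz. Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 1976.
\bibitem[NW75]{NW75} H. Niederreiter and J. M. Wills. Diskrepanz und Distanz von Ma{\ss}en bez\"uglich konvexer und Jordanscher Mengen. \emph{Math. Z.} 144, 1975.
\bibitem[PS20]{PS20} F. Pillichshammer and M. Sonnleitner. A note on isotropic discrepancy and spectral test of lattice point sets. \emph{J. Complexity} 58, 2020.
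\bibitem[Sch75]{Sch75} W. M. Schmidt. Irregularities of distribution IX. \emph{Acta Arith.} 27, 1975.
\bibitem[SSS91]{SSS91} A. Seeger, C. D. Sogge and E. M. Stein. Regularity properties of Fourier integral operators. \emph{Ann. of Math.} 134, 1991.
\bibitem[Stu77]{Stu77} W. Stute. Convergence rates for the isotrope discrepancy. \emph{Ann. Probab.} 5, 1977.
\bibitem[ST83]{ST83} E. Szemer\'edi and W. T. Trotter. Extremal problems in discrete geometry. \emph{Combinatorica} 3, 1983.
\bibitem[TVV98]{TVV98} T. Tao, A. Vargas and L. Vega. A bilinear approach to the restriction and Kakeya conjectures. \emph{J. Amer. Math. Soc.} 11, 1998.
\bibitem[Wey16]{Wey16} H. Weyl. \"Uber die Gleichverteilung von Zahlen mod.\ Eins. \emph{Math. Ann.} 77, 1916.
\end{thebibliography}

\newpage
\appendix
\renewcommand\thesection{S\arabic{section}}
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

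\begin{center}\Large Supplementary Material\end{center}

We use two results from the literature.
\begin{itemize}
\item \textbf{Szemer\'edi--Trotter \cite{ST83}.} For a finite set $P\subset\RR^2$ and $i\ge2$, the number of lines containing at least $i$ points of $P$ is $O(|P|^2/i^3+|P|/i)$.
\item \textbf{Borel--Cantelli under pairwise independence \cite{ER59}.} If events are pairwise independent and their probabilities have infinite sum, then almost surely infinitely many occur.
\end{itemize}
We also use that $h\cdot x$ and $h'\cdot x$ are independent and uniform on $\TT$ when $h,h'\in\ZZ^d$ are linearly independent. This follows from $\EE\, e((jh+j'h')\cdot x)=0$ for integers $(j,j')\ne(0,0)$.

\section{Auxiliary Inequalities}

\begin{lemma}\label{lem:rosenthal}
If $X_1,X_2,\dots$ are nonnegative and pairwise independent, and $1<p\le2$, then
\[
\EE\Bigl(\sum_iX_i\Bigr)^p\le\Bigl(\sum_i\EE X_i\Bigr)^p+\sum_i\EE X_i^p.
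\]
\end{lemma}
\begin{proof}
Put $Y_i=\sum_{j\ne i}X_j$. Since $t\mapsto t^{p-1}$ is subadditive,
\[
\Bigl(\sum_iX_i\Bigr)^p=\sum_iX_i(X_i+Y_i)^{p-1}\le\sum_iX_i^p+\sum_iX_iY_i^{p-1}.
\]
Pairwise independence gives $\EE[Y_i\mid X_i]=\EE Y_i$. By Jensen's inequality, $\EE[Y_i^{p-1}\mid X_i]\le(\sum_j\EE X_j)^{p-1}$. Taking expectations proves the claim.
\end{proof}

For a finite $A\subset\ZZ$ and a primitive $a\in\ZZ^3$, let
\[
\nu_A(a)=\#\{(b_1,b_2,b_3,b_4)\in A^4:(b_1-b_4,\,b_2-b_4,\,b_3-b_4)\in\ZZ a\}.
\]

\begin{lemma}[Four-point patterns]\label{lem:patterns}
If $|A|=M$ and $H\ge1$, then
\[
\sum_{a\text{ primitive},\,|a|\le H}\nu_A(a)\lesssim H^2M^2+H^3M.
\]
\end{lemma}
\begin{proof}
We may take $H$ to be an integer. The sum counts triples $(a,b,t)$ with $a$ primitive, $|a|\le H$, $b\in A$, $t\in\ZZ$, and $b+ta_i\in A$ for $i=1,2,3$. Those with $t=0$ number $O(H^3M)$. Let $Q$ be the number with $t\ne0$.

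Consider the grid $P=\{-2H,\dots,2H\}\times A$, which has at most $5HM$ points. Given a triple with $t\ne0$ and an integer $s\in[-H,H]$, the four points
\[
(s,b),\qquad(s+a_i,\,b+ta_i)\quad(i=1,2,3)
\]
belong to $P$ and lie on a line of slope $t$. They are not all equal, since $a\ne0$. The ordered quadruple of points determines $(a,b,t,s)$. Hence $HQ\le\sum_\lambda|\lambda\cap P|^4$, where $\lambda$ runs over the non-vertical lines containing at least two points of $P$. Such a line contains at most $5H$ points of $P$. The Szemer\'edi--Trotter theorem gives
\[
HQ\lesssim\sum_{\substack{2\le i\le5H\\ i\text{ dyadic}}}i^4\Bigl(\frac{|P|^2}{i^3}+\frac{|P|}i\Bigr)\lesssim H^3M^2+H^4M.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:planar}
Let $K$ be a compact, origin-symmetric convex set in a plane, and let $\Lambda$ be a lattice of covolume $\kappa$ in that plane. If $K$ contains two linearly independent vectors of $\Lambda$, then $\kappa\le4\,\mathrm{area}(K)$ and $|K\cap\Lambda|\le9\,\mathrm{area}(K)/\kappa$.
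\end{lemma}
\begin{proof}
The parallelogram spanned by the two vectors lies in $2K$, and its $\Lambda$-translates cover the plane. It therefore contains a fundamental domain of $\Lambda$. The translates of that domain by the points of $K\cap\Lambda$ are disjoint and lie in $3K$.
\end{proof}

\begin{lemma}[Integer points in tubes]\label{lem:tubes}
Let $1\le w\le r$ be real numbers, let $\Theta$ be a $(w/r)$-separated subset of the unit sphere, and define $\|\cdot\|_\theta$ by \eqref{eq:norm}.
\begin{enumerate}
\item We have $|\Theta|\lesssim(r/w)^{d-1}$. For $h\ne0$ and $\tau>0$, the number of $\theta\in\Theta$ with $\|h\|_\theta\le\tau$ is zero if $|h|>\tau r$, and is $\lesssim(\tau r/|h|)^{d-1}$ otherwise.
\item For a primitive $a\in\ZZ^3$, let $W(a)$ count the tuples $(\theta,h_1,h_2,h_3)\in\Theta\times(\ZZ^d)^3$ such that $\|h_i\|_\theta\le1$ for all $i$, the $h_i$ span a space of dimension two, and $\sum_ia_ih_i=0$. Then $W(a)\lesssim r^{d+1}w^{d-1}|a|^{-d}$, and $W(a)=0$ unless $|a|\lesssim rw$.
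\end{enumerate}
\end{lemma}
\begin{proof}
(1) A spherical cap of radius $\alpha$ contains $\lesssim(1+\alpha r/w)^{d-1}$ points of $\Theta$, which gives the bound on $|\Theta|$. If $\|h\|_\theta\le\tau$, then $|h|\le\tau r$, and $\theta$ is within $O(\tau w/|h|)$ of $\pm h/|h|$. This gives the second claim.

(2) Some coordinate of $\theta$ has absolute value at least $d^{-1/2}$. At the cost of a factor $d$, assume it is the first. Let $u_1,\dots,u_d\in\ZZ^3$ be the columns of the matrix with rows $h_1,h_2,h_3$. They lie in $\Lambda=\ZZ^3\cap a^\perp$, a planar lattice of covolume $|a|$, and two of them are linearly independent.

Each $h_i$ is within $w$ of a multiple of $\theta$. Hence $|u_j-(\theta_j/\theta_1)u_1|\le cw$ for all $j$, where $c$ depends only on $d$. So all columns lie in
\[
K(u_1)=\{su_1+v:\ |s|\le\sqrt d,\ v\in a^\perp,\ |v|\le cw\}.
\]
Fix the dyadic number $\rho$ with $\rho\le w+|u_1|<2\rho$. Then $w/2<\rho\lesssim r$. The set $K(u_1)$ has area $\lesssim\rho w$ and lies in a disc of radius $O(\rho)$ about the origin. If any tuple occurs with this $\rho$, we obtain the following bounds.
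\begin{itemize}
\item Lemma~\ref{lem:planar} applied to the disc leaves $\lesssim\rho^2/|a|$ choices of $u_1$.
\item For each $u_1$ that occurs, the same lemma applied to $K(u_1)$ gives $|a|\lesssim\rho w$ and leaves $\lesssim(\rho w/|a|)^{d-1}$ choices of the other columns.
\item Each matrix leaves $\lesssim(r/\rho)^{d-1}$ choices of $\theta$. If $|u_1|\ge w$, apply part (1) to a row of length $\gtrsim\rho$. Otherwise $\rho<2w$, and the bound on $|\Theta|$ applies.
\end{itemize}
The product of the three counts is $\rho^2r^{d-1}w^{d-1}|a|^{-d}$. Summing over dyadic $\rho\lesssim r$ completes the proof.
\end{proof}

\section{Proof of Results in Section~\ref{sec:tools}}

\subsection{Proof of Theorem~\ref{thm:decomp}}

Fix a smooth, compactly supported $\eta:\RR^d\to[0,1]$ that equals one on $[0,1]^d$. This function and the other smooth cutoffs below depend only on $d$. Let $C\subseteq[0,1)^d$ be convex and nonempty.

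\medskip\noindent\textbf{Step 1. Reduction to epigraphs.}
For any convex set $G$ and nonzero vector $v$,
\[
\one_G=\one_{G+[0,\infty)v}+\one_{G-[0,\infty)v}-\one_{G+\RR v}.
\]
Indeed, $G$ meets each line parallel to $v$ in an interval, and the identity holds for intervals. Apply it successively in the $d$ coordinate directions and multiply by $\eta$. This writes $\one_C=\eta\one_C$ as a signed sum of $3^d$ functions $\eta\one_E$, where each $E$ is nonempty and convex, and $E+\mathcal Q\subseteq E$ for some closed orthant $\mathcal Q$. It suffices to bound $|\Delta_A(\eta\one_E)|$.

To describe $E$, use orthonormal coordinates $(y,t)\in\RR^{d-1}\times\RR$ with the $t$-axis along the diagonal of $\mathcal Q$. The orthant contains the cone $\{t\ge\sqrt d\,|y|\}$. Put $\varphi(y)=\inf\{t:(y,t)\in E\}$. Either $E=\RR^d$, or $\varphi$ is finite, convex and $\sqrt d$-Lipschitz, with
\[
\{t>\varphi(y)\}\subseteq E\subseteq\{t\ge\varphi(y)\}.
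\]
If $E=\RR^d$, then $\eta\one_E=\eta$, and Steps 3 and 4 apply with the single piece $g_1=\eta$. We now assume the second case.

\medskip\noindent\textbf{Step 2. Locally flat brackets.}
Take a smooth $\chi\ge0$, supported in $[-1,1]^{d-1}$, whose integer translates sum to one. Put $\chi_p(y)=\chi(Ly-p)$. Here $p$ runs over the points of $\ZZ^{d-1}$ in a cube of side $O(L)$, large enough that $\sum_p\chi_p=1$ on the support of $\eta$.

Let $\alpha_p\le\varphi$ be an affine function touching $\varphi$ at $p/L$. Its slope is at most $\sqrt d$. Let $\epsilon_p$ be the maximum of $\varphi-\alpha_p$ on the cube $(p+[-1,1]^{d-1})/L$, so that $0\le\epsilon_p\lesssim1/L$. By convexity the maximum is attained at a vertex. Since $\varphi-\alpha_p\ge0$ at the opposite vertex,
\[
\epsilon_p\le\sum_{v\in\{-1,1\}^{d-1}}\Bigl[\varphi\Bigl(\frac{p+v}L\Bigr)+\varphi\Bigl(\frac{p-v}L\Bigr)-2\varphi\Bigl(\frac pL\Bigr)\Bigr].
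\]
For fixed $v$, the range of $p$ splits into $O(L^{d-2})$ arithmetic progressions with step $v$. Along each of them the bracket telescopes to $O(1/L)$. Hence
\begin{equation}\label{eq:eps}
\sum_p\epsilon_p\lesssim L^{d-3}.
\end{equation}

Take a smooth $\sigma:\RR\to[0,1]$ that is zero on $(-\infty,-1]$ and one on $[1,\infty)$. Define
\[
\beta_p^+=\alpha_p-\frac1R,\qquad\beta_p^-=\alpha_p+\epsilon_p+\frac1R,\qquad
f^\pm=\eta\sum_p\chi_p(y)\,\sigma\bigl(R(t-\beta_p^\pm(y))\bigr).
\]
Because $\alpha_p\le\varphi\le\alpha_p+\epsilon_p$ on the support of $\chi_p$, we have $f^-\le\eta\one_E\le f^+$ everywhere. By \eqref{eq:eps},
\[
\int(f^+-f^-)\lesssim\sum_pL^{1-d}\Bigl(\epsilon_p+\frac1R\Bigr)\lesssim\frac1R.
\]
Therefore
\begin{equation}\label{eq:bracket}
|\Delta_A(\eta\one_E)|\le\max_\pm|\Delta_A(f^\pm)|+O(|A|/R).
\end{equation}
Fix one sign and write $f$ and $\beta_p$ for $f^\pm$ and $\beta_p^\pm$.

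\medskip\noindent\textbf{Step 3. Chaining.}
Let $\psi$ be a smooth probability density supported in the unit ball, and put $\psi_r(z)=r^d\psi(rz)$. Set $f_{1/2}=0$ and, for dyadic $r$,
\[
f_r=\begin{cases}\eta\,(\one_E*\psi_r),&1\le r<L,\\[2pt]
\eta\sum_p\chi_p(y)\,\sigma\bigl(r(t-\beta_p(y))\bigr),&L\le r\le R.\end{cases}
\]
Then $f=\sum_{1\le r\le R}g_r$, where $g_r=f_r-f_{r/2}$.

For $\theta\in\Theta_r$, let $\mathcal D_\theta$ be the differential operator with symbol $1/m_\theta$:
\[
\mathcal D_\theta=\Bigl(1-\frac{\partial_\theta^2}{(2\pi r)^2}-\sum_{i=1}^{d-1}\frac{\partial_{v_i}^2}{(2\pi w)^2}\Bigr)^{2d},
\]
where $v_1,\dots,v_{d-1}$ is an orthonormal basis of $\theta^\perp$. We claim that $g_r=\sum_{\theta\in\Theta_r}g_{r,\theta}$, with smooth pieces supported in the support of $\eta$, such that $u_\theta=\mathcal D_\theta g_{r,\theta}$ satisfies
\begin{equation}\label{eq:atoms}
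\sup_z\sum_\theta|u_\theta(z)|\lesssim1,\qquad\sum_\theta\int|u_\theta|\lesssim\frac1r.
\end{equation}

Suppose first that $r\le L$, so that $w=r$. The derivatives of $g_r$ of order $j\le4d$ are $O(r^j)$. If $r\ge2$, then $f_r$ and $f_{r/2}$ both equal $\eta\one_E$ outside a strip $|t-\varphi(y)|\lesssim1/r$. For $f_L$, this uses $|\beta_p-\varphi|\lesssim1/L$ on the support of $\chi_p$. So the support of $g_r$ has volume $\lesssim1/r$, which is also true for $r=1$. Assigning all of $g_r$ to any one $\theta$ gives \eqref{eq:atoms}.

Now suppose that $L<r\le R$, so that $w=L$. Put $\sigma_*(s)=\sigma(s)-\sigma(s/2)$, which vanishes for $|s|\ge2$. Then $g_r$ is the sum over $p$ of
\[
\eta\,\chi_p(y)\,\sigma_*\bigl(r(t-\beta_p(y))\bigr).
\]
These $O(L^{d-1})$ terms have supports of bounded overlap, each of volume $\lesssim L^{1-d}/r$. The affine function $t-\beta_p(y)$ has a gradient of length between $1$ and $\sqrt{d+1}$. Assign the $p$-th term to a $\theta\in\Theta_r$ within $L/r$ of the direction of that gradient. Then $|\partial_{v_i}(t-\beta_p(y))|\lesssim L/r$. Consequently, each derivative $\partial_\theta$ of this term costs a factor $O(r)$, and each derivative $\partial_{v_i}$ costs a factor $O(L)$. So $\mathcal D_\theta$ maps the term to a bounded function without enlarging its support, and \eqref{eq:atoms} follows.

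\medskip\noindent\textbf{Step 4. Separating parallel frequencies.}
Let $\tilde u_\theta(z)=\sum_{m\in\ZZ^d}u_\theta(z+m)$. The supports lie in a fixed ball, so \eqref{eq:atoms} also holds for $\tilde u_\theta$ on $\TT^d$. In particular, $\sum_\theta\int_{\TT^d}|\tilde u_\theta|^{4/3}\lesssim1/r$.

Since $\hat g_{r,\theta}=m_\theta\hat u_\theta$, Poisson summation gives
\[
\Delta_A(g_{r,\theta})=\sum_{h\in\ZZ^d\setminus\{0\}}m_\theta(h)\hat u_\theta(h)S_A(h\cdot x)=\int_{\TT^d}\tilde u_\theta\sum_\ell F_{\theta,\ell}.
\]
Moreover, $(\sum_\ell F_{\theta,\ell})^2=\sum_\ell F_{\theta,\ell}^2+B_\theta\le D_\theta+|B_\theta|$. H\"older's inequality in $(\theta,z)$ now yields
\begin{align*}
|\Delta_A(g_r)|&\le\max_\theta D_\theta^{1/2}\sum_\theta\int|\tilde u_\theta|
+\Bigl(\sum_\theta\int|\tilde u_\theta|^{4/3}\Bigr)^{3/4}\Bigl(\sum_\theta\int B_\theta^2\Bigr)^{1/4}\\
&\lesssim U_r+V_r.
\end{align*}
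The right-hand side does not depend on $C$. Summing over $r$ and using \eqref{eq:bracket} proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:moments}}

Fix a dyadic $r\in[1,R]$. All sums over $\theta$ run over $\Theta_r$.

\medskip\noindent\textbf{Step 1. The parallel term.}
Put $\omega_{\theta,\ell}=\sum_{h\in\ell}m_\theta(h)$. If $v$ is a primitive vector on $\ell$, then $\|v\|_\theta\ge1/r$, and
\[
\omega_{\theta,\ell}=2\sum_{j\ge1}(1+j^2\|v\|_\theta^2)^{-2d}\lesssim\min\bigl(\|v\|_\theta^{-1},\|v\|_\theta^{-4d}\bigr).
\]
By Lemma~\ref{lem:tubes}(1), the number of pairs $(\theta,v)$ with $v\in\ZZ^d\setminus\{0\}$ and $\|v\|_\theta\le\tau$ is
\[
\lesssim\sum_{0<|v|\le\tau r}(\tau r/|v|)^{d-1}\lesssim(\tau r)^d.
\]
Group the pairs by the dyadic $\tau\ge1/r$ with $\tau/2<\|v\|_\theta\le\tau$. For $q\in\{2,5/2\}$ this gives
\[
\sum_{\theta,\ell}\omega_{\theta,\ell}^q\lesssim r^d\Bigl(\sum_{1/r\le\tau\le1}\tau^{d-q}+\sum_{\tau>1}\tau^{d-4dq}\Bigr).
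\]
Hence
\begin{equation}\label{eq:weights}
\sum_{\theta,\ell}\omega_{\theta,\ell}^q\lesssim
\begin{cases}r^d,&d\ge3,\ q\in\{2,5/2\},\\ r^2\log(2r),&d=q=2.\end{cases}
\end{equation}

For $h\ne0$ we have $\EE|S_A(h\cdot x)|^2=M$ and $|S_A|\le M$. By Minkowski's inequality, $\EE Z_{\theta,\ell}^q\le\omega_{\theta,\ell}^qM^{q-1}$ for $q\ge2$. The variable $Z_{\theta,\ell}$ is a function of $v\cdot x$ modulo one. So for fixed $\theta$, these variables are pairwise independent.

Let $d\ge3$. Apply Lemma~\ref{lem:rosenthal} to the $Z_{\theta,\ell}^2$ with $p=5/4$, sum over $\theta$, and use \eqref{eq:weights}:
\begin{align*}
\EE\max_\theta D_\theta^{5/4}
&\le\sum_\theta\Bigl(M\sum_\ell\omega_{\theta,\ell}^2\Bigr)^{5/4}+M^{3/2}\sum_{\theta,\ell}\omega_{\theta,\ell}^{5/2}\\
&\lesssim(r^dM)^{5/4}+r^dM^{3/2}.
\end{align*}
Thus $\EE U_r^{5/2}\lesssim r^{d-5/2}(R^{d/4}M^{5/4}+M^{3/2})$. Since $d>5/2$, Minkowski's inequality over $r$ gives a geometric sum and proves the bound for $U(A)$.

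For $d=2$, \eqref{eq:weights} gives $\EE U_r^2\le r^{-2}\sum_\theta\EE D_\theta\lesssim M\log R$. There are $O(\log R)$ values of $r$, so $\EE U(A)^2\lesssim M\log^3R$.

\medskip\noindent\textbf{Step 2. Expansion of the transverse term.}
Integrating first in $z$ and then in $x$, we obtain
\[
\EE\int B_\theta^2=\sum_{h_1,\dots,h_4}\ \prod_{i=1}^4m_\theta(h_i)\cdot\#\Bigl\{b\in A^4:\sum_{i=1}^4b_ih_i=0\Bigr\}.
\]
The sum runs over integer vectors with $h_1+h_2+h_3+h_4=0$ such that each of the pairs $(h_1,h_2)$ and $(h_3,h_4)$ is linearly independent. All terms are nonnegative. The condition on $b$ is equivalent to
\[
\sum_{i=1}^3(b_i-b_4)h_i=0.
\]
The triple $(h_1,h_2,h_3)$ has rank three or two. If it has rank three, all $b_i$ are equal, and there are exactly $M$ solutions. If it has rank two, its integer relations form a group $\ZZ a$ with $a$ primitive, and there are $\nu_A(a)$ solutions. In both cases we use $m_\theta(h_4)\le1$.

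\medskip\noindent\textbf{Step 3. Rank three.}
For $\tau\ge1$, the unit cubes centered at the integer points with $\|h\|_\theta\le\tau$ lie in $\{\|\xi\|_\theta\le\tau+\sqrt d\}$, because $w\ge1$. So there are $\lesssim\tau^drw^{d-1}$ such points, and $\sum_hm_\theta(h)\lesssim rw^{d-1}$. After summing over $\theta$, the terms of rank three contribute
\[
\lesssim(r/w)^{d-1}(rw^{d-1})^3M=r^{d+2}w^{2d-2}M.
\]

\medskip\noindent\textbf{Step 4. Rank two.}
Let $\tau\ge1$ be the least dyadic number with $\|h_i\|_\theta\le\tau$ for $i=1,2,3$. Then $\prod_{i\le3}m_\theta(h_i)\lesssim\tau^{-4d}$. Apply Lemma~\ref{lem:tubes}(2) with the parameters $(\tau r,\tau w)$, whose ratio is unchanged. After summing over $\theta$, the terms of rank two contribute
\[
\lesssim\sum_{\tau\ge1\text{ dyadic}}\tau^{-2d}\,r^{d+1}w^{d-1}\sum_{\substack{a\text{ primitive}\\|a|\lesssim\tau^2rw}}|a|^{-d}\nu_A(a).
\]
By Lemma~\ref{lem:patterns}, the vectors with $H/2<|a|\le H$ contribute $\lesssim H^{2-d}M^2+H^{3-d}M$ to the inner sum. Summing over dyadic $H\lesssim\tau^2rw$ bounds the inner sum by a multiple of
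\[
\tau^2(\lambda M^2+rwM),\qquad
\lambda=\begin{cases}1,&d\ge3,\\ \log R,&d=2.\end{cases}
\]
The sum over $\tau$ converges because $2d>2$. So the terms of rank two contribute $\lesssim\lambda r^{d+1}w^{d-1}M^2+r^{d+2}w^dM$.

\medskip\noindent\textbf{Step 5. Summing over scales.}
Since $w^d\le w^{2d-2}$ and $w\le L$, Steps 3 and 4 give
\[
\EE V_r^4\lesssim\lambda r^{d-2}L^{d-1}M^2+r^{d-1}L^{2d-2}M.
\]
Apply Minkowski's inequality over $r$ and recall that $R=L^2$. For $d\ge3$, both sums are geometric and give $R^{(3d-5)/2}M^2+R^{2d-2}M$. For $d=2$, the first term does not depend on $r$, and its sum costs a further factor $\log^4R$. This proves the bounds for $V(A)$.\qed

\section{Proof of Results in Section~\ref{sec:high}}

\subsection{Reduction to Dyadic Blocks}

Let $R\ge4$ be a power of four with $R\le N$, and choose $s$ with $2^{s-1}<N\le2^s$. For $0\le j\le s$, let $\mathcal B_j$ consist of the sets
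\[
\{n_k:(i-1)2^{s-j}<k\le i2^{s-j}\},\qquad i\ge1,\quad i2^{s-j}\le N.
\]
There are at most $2^j$ of them, and their common size $M_j$ satisfies $2^{-j}N\le M_j\le\min(N,2^{1-j}N)$. Put $t_j=2^{-j/20}N/R$.

\begin{lemma}\label{lem:blocks}
There is a constant $c_*$, depending only on $d$, such that
\[
\PP\Bigl(\max_{M\le N}MJ_M>\frac{c_*N}R\Bigr)\le\sum_{j:\,2^j\le R}\ \sum_{A\in\mathcal B_j}\bigl[\PP(U(A)>t_j)+\PP(V(A)>t_j)\bigr].
\]
\end{lemma}
\begin{proof}
Suppose that none of the events on the right occurs. By the binary expansion of $M$, the set $\{n_1,\dots,n_M\}$ is a disjoint union of at most one member of each $\mathcal B_j$. The members with $2^j>R$ have total size at most $2N/R$, and for them we use $\Gamma(A)\le|A|$. For the others we use Theorem~\ref{thm:decomp}. Subadditivity of $\Gamma$ gives $MJ_M\lesssim N/R+\sum_jt_j\lesssim N/R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

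The event is empty for $\delta\ge1$, so let $\delta<1$. Let $R$ be the least power of four with $R\ge\max(4,c_*/\delta)$. Then $R\lesssim1/\delta$. If $R^d>N$, the claimed bound is trivial, so assume that $R^d\le N$.

Let $A\in\mathcal B_j$ with $2^j\le R$. Since $R^d\le N$ and $M_j\le N$, Theorem~\ref{thm:moments} gives
\[
\EE U(A)^{5/2}\lesssim R^{d-5/2}N^{1/4}M_j^{5/4}.
\]
By Markov's inequality,
\[
\sum_{A\in\mathcal B_j}\PP(U(A)>t_j)\lesssim2^j\cdot R^{d-5/2}N^{1/4}(2^{-j}N)^{5/4}\cdot2^{j/8}\Bigl(\frac RN\Bigr)^{5/2}=2^{-j/8}\frac{R^d}N.
\]

Next, $M_j\ge N/R\ge R^{d-1}$, so $R^{2d-2}M_j\le R^{d-1}M_j^2$. For $d\ge3$, both $d-1$ and $(3d-5)/2$ are at most $2d-4$. Theorem~\ref{thm:moments} therefore gives $\EE V(A)^4\lesssim R^{2d-4}M_j^2$, and
\[
\sum_{A\in\mathcal B_j}\PP(V(A)>t_j)\lesssim2^j\cdot R^{2d-4}(2^{-j}N)^2\cdot2^{j/5}\Bigl(\frac RN\Bigr)^4=2^{-4j/5}\Bigl(\frac{R^d}N\Bigr)^2.
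\]
Summing over $j$ in Lemma~\ref{lem:blocks} bounds the probability by a multiple of $R^d/N\lesssim1/(N\delta^d)$.\qed

\subsection{Proof of Proposition~\ref{prop:lower} and Corollary~\ref{cor:mean}}

Let $n_k=k$ and $h\in\ZZ^d\setminus\{0\}$. We first show that
\begin{equation}\label{eq:slab}
\dist(h\cdot x,\ZZ)\le\frac1{4N}\quad\Longrightarrow\quad J_N\ge\frac1{2d\|h\|_\infty}.
\end{equation}
Under the hypothesis, none of the first $N$ points lies in $\{z\in[0,1)^d:\dist(h\cdot z,\ZZ)>1/4\}$. This set has volume $1/2$ and is a union of at most $\|h\|_1\le d\|h\|_\infty$ convex sets. The largest of them gives \eqref{eq:slab}.

Let $\mathcal P$ contain one vector from each pair $\pm h$ of primitive vectors in $\ZZ^d$. The variables $h\cdot x$, $h\in\mathcal P$, are pairwise independent. Since primitive vectors have positive density for $d\ge2$, the set $\mathcal P_H=\{h\in\mathcal P:\|h\|_\infty\le H\}$ has $\gtrsim H^d$ elements for every $H\ge1$.

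Take $H=1/(4d\delta)$, and let $X$ count the $h\in\mathcal P_H$ with $\dist(h\cdot x,\ZZ)\le1/(4N)$. Its mean is $\mu=|\mathcal P_H|/(2N)\gtrsim1/(N\delta^d)$, and $\EE X^2\le\mu+\mu^2$. Hence $\PP(X>0)\ge\mu/(1+\mu)$. By \eqref{eq:slab}, $X>0$ implies $J_N\ge2\delta$. This proves the proposition.

The upper bound in the corollary follows by integrating Theorem~\ref{thm:max} in $\delta$. The lower bound follows from the proposition with $\delta=N^{-1/d}/(4d)$.\qed

\subsection{Proof of Theorem~\ref{thm:test}}

By monotonicity, $\sum_NN^{-2}\delta_N^{-d}$ converges if and only if $\sum_j2^{-j}\delta_{2^j}^{-d}$ does. Fix $\varepsilon>0$.

\medskip\noindent\textbf{Convergence.}
By Theorem~\ref{thm:max} and the Borel--Cantelli lemma, almost surely $\max_{M\le2^j}MJ_M\le2^j\varepsilon\delta_{2^j}$ for all large $j$. For $2^{j-1}<N\le2^j$, this gives $J_N\le2\varepsilon\delta_{2^j}\le2\varepsilon\delta_N$. Letting $\varepsilon\to0$ along a sequence proves (1).

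\medskip\noindent\textbf{Divergence.}
Let $d\ge2$ and $n_k=k$. Divergence forces $\delta_N\to0$, so $H_j=\varepsilon/\delta_{2^j}$ is nondecreasing and tends to infinity. For $h\in\mathcal P$, let $j(h)$ be the least $j\ge0$ with $\|h\|_\infty\le H_j$. The events $\{\dist(h\cdot x,\ZZ)\le2^{-j(h)-2}\}$ are pairwise independent, and their probabilities sum to
\[
\sum_{h\in\mathcal P}2^{-j(h)-1}=\frac14\sum_{j\ge0}2^{-j}|\mathcal P_{H_j}|=\infty.
\]
So almost surely infinitely many of them occur. Each value of $j(h)$ is taken by only finitely many $h$. By \eqref{eq:slab}, it follows that $J_{2^j}\ge\delta_{2^j}/(2d\varepsilon)$ for infinitely many $j$. Letting $\varepsilon\to0$ along a sequence proves (2).\qed

\section{Proof of Results in Section~\ref{sec:plane}}

\subsection{Proof of Theorem~\ref{thm:plane}}

Let $d=2$, and let $4\le R\le N$ be a power of four. Theorem~\ref{thm:moments} and Markov's inequality bound the right-hand side of Lemma~\ref{lem:blocks} by a multiple of
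\[
\sum_{j:\,2^j\le R}2^j\Bigl[2^{-j}N\log^3R\cdot\frac{2^{j/10}R^2}{N^2}
+\bigl(4^{-j}R^{1/2}N^2\log^5R+2^{-j}R^2N\bigr)\frac{2^{j/5}R^4}{N^4}\Bigr].
\]
Summing the geometric series, we get
\[
\PP\Bigl(\max_{M\le N}MJ_M>\frac{c_*N}R\Bigr)\lesssim\frac{R^{21/10}\log^3R}N+\frac{R^{9/2}\log^5R}{N^2}+\frac{R^{31/5}}{N^3}.
\]
For large $s$, take $N=2^s$, and let $R$ be the largest power of four not exceeding $N^{4/9}s^{-3/2}$. The first and third terms then decay like powers of $N$, and the second is $O(s^{-7/4})$. All three are summable in $s$. By the Borel--Cantelli lemma, almost surely
\[
\max_{M\le2^s}MJ_M\lesssim2^{5s/9}s^{3/2}\qquad\text{for all large }s.
\]
Applying this to $2^{s-1}<M\le2^s$ gives $J_M=O(M^{-4/9}(\log M)^{3/2})$.\qed

\end{document}
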